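\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,geometry,setspace}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\begin{document}

\onehalfspace

\title{A Short Proof for Induced Matchings in Subcubic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\vspace{-1.5cm}

\begin{abstract}
We give a short, self-contained proof of a theorem of Joos, Rautenbach, and Sasse
(SIAM J. Discrete Math. 28 (2014) 468-473):
a connected subcubic graph on $n\geq 2$ vertices has an induced matching with at least $n/6$ edges,
unless it is $K_{3,3}$ with one edge subdivided.
Parity disposes of the cubic case,
and one count around a vertex of minimum degree reduces the rest to a graph on seven vertices.
\end{abstract}

\section{Introduction}

All graphs are finite, simple, and undirected, and a graph is {\it subcubic} if its maximum degree is at most $3$.
A matching in a graph $G$ is {\it induced} if no edge of $G$ joins two of its edges.
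The {\it strong matching number} $\nu_s(G)$ is the largest size of an induced matching in $G$.
We write $n(G)$, $m(G)$, $\delta(G)$, and $i(G)$ for the order, the size, the minimum degree,
and the number of isolated vertices of $G$.

Computing $\nu_s(G)$ is NP-hard \cite{stva}, which makes general lower bounds of interest.
Andersen \cite{an} and Hor\'{a}k, Qing, and Trotter \cite{hoqitr}
partitioned the edges of every subcubic graph $G$ into at most ten induced matchings,
so that $\nu_s(G)\geq m(G)/10$.
Kang, Mnich, and M\"{u}ller \cite{kamnmu} obtained $m(G)/9$ for subcubic planar graphs.
Joos, Rautenbach, and Sasse then confirmed a conjecture of Henning and Rautenbach \cite{hera} as follows.

\begin{theorem}[Joos, Rautenbach, and Sasse \cite{jorasa}]\label{theorem1}
Every cubic graph $G$ satisfies $\nu_s(G)\geq \frac{m(G)}{9}$.
\end{theorem}
Their main result is a bound in terms of the order.
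Subdividing one edge of $K_{3,3}$ once gives a graph $K_{3,3}^+$ with seven vertices and strong matching number $1$.
We write $n_{3,3}^+(G)$ for the number of components of $G$ that are copies of this graph.

\begin{theorem}[Joos, Rautenbach, and Sasse \cite{jorasa}]\label{theorem2}
Every subcubic graph $G$ satisfies
$$\nu_s(G)\geq \frac{1}{6}\left(n(G)-i(G)-n_{3,3}^+(G)\right).$$
\end{theorem}
A subcubic graph $G$ has at most $\frac{3}{2}(n(G)-i(G))$ edges, and $K_{3,3}^+$ is neither cubic nor planar.
Hence Theorem \ref{theorem2} contains both Theorem \ref{theorem1} and the bound of \cite{kamnmu}.
Both theorems hold with equality for $K_{3,3}$.

Our purpose is to give a simpler proof of Theorem \ref{theorem2}.
The proof in \cite{jorasa}, which is the simplest earlier one that we know, passes through eleven claims.
After excluding $K_{3,3}^+$ as a subgraph, it spends four claims on vertices of degree $1$,
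four on vertices of degree $2$, and two on short cycles in cubic graphs,
and it ends with cubic graphs of girth at least $5$.
We replace this sequence by two observations.
First, a cubic graph has even order, so one of its vertices can be deleted at no cost.
Thus cubic graphs need no structural analysis at all.
Second, if an edge at a vertex of minimum degree $\delta\leq 2$ cannot be chosen greedily,
then it lies in a set of seven vertices that is joined to the rest of the graph by at most $\delta$ edges.
This set supplies two edges of the matching.
The only case distinction is the short one needed to find these two edges.

Several ingredients come from earlier work.
The induction, in which one deletes the neighborhood of a few edges and counts the vertices that become isolated,
is that of \cite{jorasa}, and so is Claim \ref{c1} below.
Graphs of order $7$ are also inspected there, in Claims 8 and 9, when they form the entire counterexample.
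The device of finding two matching edges among the deleted and the isolated vertices,
and then deleting their neighbors as well,
was used by Nguyen \cite[Assertions 1 and 2]{ng} within a longer case analysis for maximum degree $4$.
Graphs of bounded degree with strong matching number $1$, the subject of Claim \ref{c4},
were studied by Chung, Gy\'{a}rf\'{a}s, Tuza, and Trotter \cite{chgytutr}.
Our proof does not rely on any result from these papers.

Section \ref{section2} contains the proof and the resulting linear time algorithm,
and Section \ref{section3} contains a remark on larger degrees.

\section{Proof of Theorem \ref{theorem2}}\label{section2}

Suppose that the theorem fails, and take a counterexample $G$ with as few vertices as possible.
Put $n=n(G)$ and $\delta=\delta(G)$.
Both sides of the inequality are additive over components, and it holds for $K_1$ and for $K_{3,3}^+$.
So $G$ is connected, it is neither of these two graphs, and we have $\delta\geq 1$ and $6\nu_s(G)<n$.

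For a set $X$ of vertices, $G[X]$ is the subgraph induced by $X$, and $G-X$ is the subgraph induced by the other vertices.
The set $N[X]$ consists of the vertices in $X$ and their neighbors.
An edge {\it leaves} $X$ if it has exactly one end in $X$.

\begin{claim}\label{c1}
No subgraph of $G$ is isomorphic to $K_{3,3}^+$.
\end{claim}
{\it Proof of Claim \ref{c1}:}
Suppose that $H$ is such a subgraph.
Let $x$ be its vertex of degree $2$, and let $U$ be the set of its other six vertices.
The vertices in $U$ have all their incident edges in $H$.
As $G\neq H$, the graph $G-U$ is connected, and $x$ has degree $1$ in it.
By minimality, $6\nu_s(G-U)\geq n-6$.
The four vertices in $U$ that are not adjacent to $x$ induce a cycle,
and any edge of this cycle can be added to any induced matching of $G-U$.
This gives $6\nu_s(G)\geq n$, a contradiction.
$\Box$

\medskip

\noindent By Claim \ref{c1} and minimality, every non-empty set $X$ of vertices satisfies
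\begin{equation}\label{e1}
6\nu_s(G-X)\geq n-|X|-i(G-X).
\end{equation}
Suppose that $X$ contains the ends of the edges of an induced matching $M$ together with all their neighbors.
Then $n>6\nu_s(G)\geq 6|M|+6\nu_s(G-X)$, and (\ref{e1}) yields
\begin{equation}\label{e2}
|X|+i(G-X)>6|M|.
\end{equation}

\begin{claim}\label{c2}
$\delta\leq 2$.
\end{claim}
{\it Proof of Claim \ref{c2}:}
Otherwise $G$ is cubic, and so $n$ is even.
Deleting one vertex $x$ isolates no vertex, so (\ref{e1}) gives
$n>6\nu_s(G)\geq 6\nu_s(G-\{x\})\geq n-1$.
Hence $n=6\nu_s(G)+1$ is odd, a contradiction.
$\Box$

\medskip

\noindent Fix a vertex $u$ of degree $\delta$ and a neighbor $v$ of $u$.
Let $S=N[\{u,v\}]$ and $W=S\setminus\{u,v\}$.
Then $|W|\leq \delta+1\leq 3$, and each vertex in $W$ has at most two neighbors outside $\{u,v\}$.
Applying (\ref{e2}) to $M=\{uv\}$ gives $|S|+i(G-S)\geq 7$.
We can therefore choose a set $Z$ of $5-|W|$ isolated vertices of $G-S$, and
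$$T=\{u,v\}\cup W\cup Z$$
has exactly seven vertices.
Each vertex in $Z$ has at least $\delta$ neighbors, all of which lie in $W$.

\begin{claim}\label{c3}
$|W|=\delta+1$, and at most $\delta$ edges leave $T$.
\end{claim}
{\it Proof of Claim \ref{c3}:}
At most $2|W|$ edges leave $S$, and at least $\delta(5-|W|)$ of them end in $Z$.
Since $2\delta<\delta(5-\delta)$, this rules out $|W|\leq\delta$.
The edges leaving $T$ are those that leave $S$ and do not end in $Z$.
Their number is at most $2(\delta+1)-\delta(4-\delta)$, which equals $\delta$ for $\delta\in\{1,2\}$.
$\Box$

\begin{claim}\label{c4}
$G[T]$ has an induced matching with two edges.
\end{claim}
{\it Proof of Claim \ref{c4}:}
First let $\delta=1$, so that $W=\{w_1,w_2\}$ and $|Z|=3$.
One of $w_1$ and $w_2$ is adjacent to $v$ and to two vertices in $Z$, so $w_1w_2$ is not an edge.
Neither of them is adjacent to all of $Z$.
Hence some $z_1\in Z$ is adjacent to $w_1$ but not to $w_2$, and some $z_2\in Z$ is adjacent to $w_2$ but not to $w_1$.
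The matching $\{w_1z_1,w_2z_2\}$ is induced.

Now let $\delta=2$, and suppose that the claim fails.
Here $Z=\{z_1,z_2\}$ and $W=\{w,w_1,w_2\}$,
where $u$ has the neighbors $v,w$, and $v$ has the neighbors $u,w_1,w_2$.
If $z_1$ is not adjacent to $w$, then it is adjacent to both $w_1$ and $w_2$.
For each $j\in\{1,2\}$, some edge joins $uw$ and $z_1w_j$, and this edge can only be $ww_j$.
But then every vertex in $W$ has three neighbors other than $z_2$, which leaves $z_2$ without a neighbor.
So $z_1$, and by symmetry $z_2$, is adjacent to $w$, and the neighbors of $w$ are $u,z_1,z_2$.
For all $j,k\in\{1,2\}$, some edge joins $vw_j$ and $wz_k$, and this edge can only be $w_jz_k$.
Thus $G[T]$ is the complete bipartite graph with parts $\{v,z_1,z_2\}$ and $W$,
with the edge $vw$ subdivided by $u$.
This contradicts Claim \ref{c1}.
$\Box$

\medskip

\noindent Finally, let $X=N[T]$.
By Claim \ref{c3}, the set $X\setminus T$ has at most $\delta$ vertices.
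Each of them has a neighbor in $T$, so at most $2\delta$ edges leave $X$.
Every isolated vertex of $G-X$ is incident with at least $\delta$ of these edges, so $i(G-X)\leq 2$.
Therefore
$$|X|+i(G-X)\leq 7+\delta+2\leq 11.$$
This contradicts (\ref{e2}) for the matching from Claim \ref{c4}, and Theorem \ref{theorem2} is proved.
$\Box$

\medskip

\noindent Like the proof in \cite{jorasa}, this proof yields a linear time algorithm.
First, as long as there is a copy of $K_{3,3}^+$, select an edge and delete $U$ as in Claim \ref{c1}.
Each such step lowers $n(G)-i(G)-n_{3,3}^+(G)$ by $6$, also when the copy is a component, and it creates no new copy.
Next, delete one vertex from each cubic component.
After this, no non-empty subgraph is cubic.
Now repeat the following until no edge remains.
Discard the isolated vertices of the current graph $G$, and choose $u$, $v$, and $S$ as above.
If $|S|+i(G-S)\leq 6$, select $uv$ and delete $S$.
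Otherwise, select the two edges from Claim \ref{c4} and delete $N[T]$.
In either case, at most six vertices per selected edge are deleted or become isolated.
A cubic component of order $p$ thus contributes at least $(p-1)/6$ edges, and hence at least $p/6$ edges, as $p$ is even.
The first two stages take linear time.
Each later step takes constant time if the vertices are kept in lists according to their current degree.

\section{Conclusion}\label{section3}

For $\Delta\geq 3$, let $c_\Delta=(\lceil \Delta/2\rceil+1)(\lfloor \Delta/2\rfloor+1)$.
Joos \cite{jo} conjectured that $\nu_s(G)\geq n(G)/c_\Delta$ for every connected graph $G$ of maximum degree $\Delta$,
apart from $K_{3,3}^+$ and one $4$-regular graph of order $10$, and he proved this for large $\Delta$.
Theorem \ref{theorem2} covers $\Delta=3$, and the case $\Delta=4$ is due to Joos and Nguyen \cite{jong}.

The parity argument of Claim \ref{c2} is available for every odd $\Delta$.
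Indeed, $c_\Delta$ is then a product of two consecutive integers and hence even,
and so is the order of a $\Delta$-regular graph $G$.
Consequently, $\nu_s(G-\{x\})\geq (n(G)-1)/c_\Delta$ for a single vertex $x$ already implies $\nu_s(G)\geq n(G)/c_\Delta$.
The count in Claim \ref{c3}, on the other hand, is specific to subcubic graphs,
and we do not know whether a similar count shortens the proof for $\Delta=4$.

\end{document}
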